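\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Forward-peaked radiative transfer: a short proof]
{A short proof of well-posedness, smoothing and decay for forward-peaked
radiative transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alonso and Sun on the radiative
transfer equation with a non-integrable, forward-peaked kernel in the whole
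space. The theorem says that Henyey--Greenstein models converge to this
equation, that each nonnegative $L^1$ datum produces a unique solution which is
smooth for positive times with bounds depending only on the mass, and that this
solution decays algebraically. The proof rests on one energy inequality for a
single spatial Fourier mode, obtained by correcting the energy with an explicit
integral operator on the sphere. It uses no averaging lemma, stereographic
projection or level-set iteration. It also gives strong convergence of the
Henyey--Greenstein solutions and the optimal decay rate $t^{-d/2}$, and it
needs no smoothness of the kernel.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Radiative transfer with a forward-peaked kernel}
Light that crosses a medium without being absorbed or emitted is described by
its intensity $u(t,x,\theta)$ at time $t$, position $x\in\R^d$ and direction
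$\theta\in\Sp$, where $d\geq2$. The intensity travels along straight lines and
is redistributed among directions by scattering. This gives the radiative
transfer equation (RTE)
\begin{equation}\label{rte}
\partial_tu+\theta\cdot\nabla_xu=\I u\,,\qquad u(0)=u_0\,,
\end{equation}
where $\I=\I_{b_s}$ and, for a kernel $\beta$ on $(-1,1)$,
\begin{equation}\label{op}
\I_\beta f(\theta)=\lim_{\epsilon\to0}
\int_{\{1-\theta\cdot\theta'\geq\epsilon\}}
\big(f(\theta')-f(\theta)\big)\,\beta(\theta\cdot\theta')\dd\theta'\,.
\end{equation}
We write $\|\beta\|_1=\int_{\Sp}|\beta(\theta\cdot\theta')|\dd\theta'$, and
call $\beta$ integrable if this is finite.

In media such as biological tissue almost all deflections are very small. The
usual model for $d=3$ is the Henyey--Greenstein kernel
$(1-g^2)(1+g^2-2gz)^{-3/2}$ with $g$ close to $1$, see \cite{HG}. Measuring
time and distance in units of $1/(1-g)$ divides this kernel by $1-g$. The
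result tends to $2^{-1/2}(1-z)^{-3/2}$, which is not integrable. More
generally, the \emph{forward-peaked regime} consists of the kernels
\begin{equation}\label{kernel}
0\leq b_s(z)=\frac{b_1}{(1-z)^{\frac{d-1}{2}+s}}+h(z)\,,\qquad
0<s<1\,,\quad b_1>0\,,\quad \|h\|_1<\infty\,.
\end{equation}
We assume \eqref{kernel} throughout. The function $h$ may change sign. The
corresponding rescaled Henyey--Greenstein kernels, normalized so that their
limit as $g\to1$ is $b_s$, are
\begin{equation}\label{hg}
b_s^g(z)=\frac{2^{\frac{d-3}{2}+s}\,b_1\,(1+g)}
{(1+g^2-2gz)^{\frac{d-1}{2}+s}}+h(z)\,,\qquad 0<g<1\,.
\end{equation}

The $L^1$ theory of \eqref{rte} in this regime is due to Alonso and Sun
\cite{AS}. They project the sphere stereographically, prove two averaging
lemmas, pass from $L^1$ to $L^2$ by interpolation, gain higher derivatives by
difference quotients, and obtain decay by a De Giorgi iteration.
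Independently, Gomez, Pinaud and Ryzhik \cite{GPR1,GPR2} adapted Bouchut's
hypoelliptic estimates \cite{Bo} to the sphere. For a similar class of kernels
and $L^2$ data, they proved $C^\infty$ regularity by a bootstrap, and they
treated the peaked and diffusive limits by probabilistic methods. The
half-space problem is studied in \cite{AC}, again with averaging lemmas. Our
purpose is to show that the whole theorem of \cite{AS} follows from one
elementary commutator identity.

\subsection{Solutions, main theorem and plan of the proof}
We keep the notion of solution of \cite{AS}. Write $L^p_{x,\theta}$ for
$L^p(\R^d\times\Sp)$. A \emph{solution} on $[0,T)$ with datum
$0\leq u_0\in L^1_{x,\theta}$ is a function
\[
0\leq u\in L^\infty\big([0,T);L^1_{x,\theta}\big)\cap
C\big([0,T);L^1_{loc}\big)\,,\qquad u(0)=u_0\,,
\]
such that $\partial_tu$, $\nabla_xu$ and $\I u$ belong to
$L^2([t_0,T);L^2_{x,\theta})$ for all $t_0>0$, and \eqref{rte} holds almost
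everywhere. Here $\I u$ is defined by duality against smooth functions of
$\theta$.

\begin{Theorem}\label{main}
Let $0\leq u_0\in L^1_{x,\theta}$ have mass $m=\|u_0\|_{L^1_{x,\theta}}$, and
let $T>0$.

\noindent(1) (Henyey--Greenstein limit) If also $u_0\in L^2_{x,\theta}$, then
the solutions $u^g$ of the RTE with kernel $b_s^g$ and datum $u_0$ converge in
$C([0,T];L^2_{x,\theta})$, as $g\to1$, to the solution $u$ of \eqref{rte}.

\noindent(2) (Well-posedness and smoothing) Equation \eqref{rte} has exactly
one solution $u\geq0$ on $[0,T)$. It is global, conserves mass, and belongs to
$C^\infty((0,\infty)\times\R^d\times\Sp)$. For all integers $j,n\geq0$, all
multi-indices $\alpha$ and $p\in\{2,\infty\}$,
\begin{equation}\label{smooth}
\|\partial_t^j\partial_x^\alpha u(t)\|_{L^p(\R^d;H^n(\Sp))}
\leq C\,m\,(1+t^{-a})\,,\qquad t>0\,,
\end{equation}
where $a=a(d,s,j,\alpha,n)$, and $C$ depends only on these parameters and on
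$b_s$.

\noindent(3) (Decay) There are $a_0=a_0(d,s)\geq d$ and $C=C(d,s,b_s)$ such that
\[
u(t,x,\theta)\leq C\,m\,t^{-d/2}\quad\text{for }t\geq1\,,\qquad
u(t,x,\theta)\leq C\,m\,t^{-a_0}\quad\text{for }0<t\leq1\,.
\]
\end{Theorem}

This contains \cite[Theorem 1.1]{AS}, with one necessary correction. Item (3)
is announced there with a single exponent $a\geq\frac12$ for all $t>0$, while
its detailed form \cite[Proposition 6.1]{AS} concerns $t>1$. We show in
Proposition \ref{sharp} that no single exponent works for all $t>0$, and that
$d/2$ is the best one for large times. The convergence in (1) is weak in
\cite{AS}, and is proved there for $C^2$ data with compact support. Higher
angular regularity in (2) is obtained there for smooth $h$.

The proof goes as follows. After a Fourier transform in $x$, equation
\eqref{rte} becomes an evolution equation on the sphere for each frequency
$k$. Section 2 sets this up. In Section 3 we show that the mode $k$ decays in
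$L^2(\Sp)$ at a rate $\min\{|k|^2,|k|^\gamma\}$, for some $\gamma>0$. This is
the heart of the argument. Since $e^{-ct|k|^\gamma}$ absorbs every power of
$|k|$, transport can afterwards be treated as a bounded perturbation of
scattering, and all derivatives are estimated at once in Section 4. Items (1)
and (2) are proved in Section 5, and item (3) in Section 6. The textbook facts
that we use are stated in the Appendix. No result of \cite{AS} is used.

Several ideas in Section 3 come from earlier work. Correcting the energy of
each Fourier mode by a bounded form is Kawashima's method of compensating
functions \cite{Ka}, now part of hypocoercivity \cite{Vi}. It is known to give
the decay rate of the heat equation in the whole space \cite{BDMMS}; see also
\cite{RG}. When $\I$ is the Laplace--Beltrami operator, functionals built from
iterated commutators of vector fields give smoothing as well \cite{CDG,BF}.
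Our correction is instead a time average, along free transport, of the
projection onto low spherical harmonics. The smallness of such averages is the
mechanism of Constantin, Kiselev, Ryzhik and Zlato\v{s} \cite{CKRZ} for
enhanced dissipation. The regularized division by the transport symbol that
appears in its kernel is familiar from averaging lemmas \cite{GLPS,Bo}, and
positive commutators were used to prove such lemmas in \cite{JLT,AL}. Our
contribution is to combine these ideas in one explicit operator, which handles
low and high frequencies together. The value of $\gamma$ that we get, and hence
the short-time exponents, are not optimized.

\section{The Scattering Operator and the Function Spaces}

In this section we diagonalize $\I$ and solve the equation for one Fourier
mode. Positive constants $c,C$ may change from line to line. They may depend
on $d,s,b_s$ and on orders of differentiation, but never on $t$, $k$, the
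parameter $N$ below, or the data.

\subsection{Representation in spherical harmonics}
Let $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ be the norm and inner product of the
complex space $L^2(\Sp)$. Let $\Pi_\ell$ be the projection onto spherical
harmonics of degree $\ell$, and let $G_\ell$ be the Gegenbauer polynomial with
$G_\ell(1)=1$. For $\sigma\in\R$, the space $H^\sigma=H^\sigma(\Sp)$ has norm
\[
\|f\|_{H^\sigma}^2=\sum_{\ell\geq0}(1+\ell)^{2\sigma}\|\Pi_\ell f\|^2\,.
\]
We denote by $\|\cdot\|_{\sigma\to\sigma'}$ the operator norm from $H^\sigma$
to $H^{\sigma'}$. For a kernel $\beta$, put
\[
[\beta]=\int_{\Sp}|\beta(\theta\cdot\theta')|\,(1-\theta\cdot\theta')\dd\theta'\,,
\qquad
\lambda_\ell(\beta)=\int_{\Sp}\beta(\theta\cdot\theta')
\big(1-G_\ell(\theta\cdot\theta')\big)\dd\theta'\,.
\]
Note that $[b_s]<\infty$, by \eqref{slice} and $s<1$.

\begin{Lemma}\label{eig}
If $[\beta]<\infty$, then $\I_\beta=-\sum_\ell\lambda_\ell(\beta)\Pi_\ell$ on
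smooth functions, and
\begin{equation}\label{upper}
|\lambda_\ell(\beta)|\leq[\beta]\,\ell^2\,,\qquad
\|\I_\beta\|_{\sigma+2\to\sigma}\leq[\beta]\,.
\end{equation}
The numbers $\lambda_\ell=\lambda_\ell(b_s)$ satisfy $\lambda_0=0$ and
$\lambda_\ell\geq c\,\ell^{2s}$.
\end{Lemma}

\begin{proof}
Markov's inequality gives $|G_\ell'|\leq\ell^2$ and $|G_\ell''|\leq\ell^4$ on
$[-1,1]$. Hence $0\leq1-G_\ell(z)\leq\ell^2(1-z)$, which gives \eqref{upper}
for the diagonal operator. For integrable $\beta$, the representation of
$\I_\beta$ is the Funk--Hecke formula. The general case follows from
\eqref{upper}, because
$[\beta-\beta\mathbf 1_{\{1-z\geq\epsilon\}}]\to0$ as $\epsilon\to0$.

Let $\ell\geq1$. Since $G_\ell'(1)\geq\ell^2/(d-1)$, Taylor's formula gives
\[
1-G_\ell(1-y)\geq\frac{\ell^2y}{2(d-1)}\qquad\text{for }\;
0\leq y\leq y_\ell:=\frac1{(d-1)\ell^2}\,.
\]
By \eqref{kernel} and \eqref{slice},
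\[
\lambda_\ell\geq c\,\ell^2\int_0^{y_\ell}y^{-s}\dd y-2\|h\|_1
\geq c\,\ell^{2s}-2\|h\|_1\,.
\]
This settles large $\ell$. Each remaining $\lambda_\ell$ is positive, since
$b_s\geq0$ is nontrivial and $G_\ell<1$ outside a finite set.
\end{proof}

\subsection{The equation for one mode and its energy identity}
Let $\hat u(t,k,\theta)=\int e^{-ik\cdot x}u(t,x,\theta)\dd x$. For fixed
$k\in\R^d$, equation \eqref{rte} reads
\begin{equation}\label{mode}
\partial_tf=(\I-ik\cdot\theta)f\,.
\end{equation}
On each $H^\sigma$, the operators
$e^{t\I}=\sum_\ell e^{-t\lambda_\ell}\Pi_\ell$ form a strongly continuous
contraction semigroup, and multiplication by $k\cdot\theta$ has norm at most
$C|k|$. By the bounded perturbation theorem, \eqref{mode} defines a strongly
continuous semigroup $T_k(t)$ on $H^\sigma$, with
\begin{equation}\label{growth}
\|T_k(t)\|_{\sigma\to\sigma}\leq e^{C|k|t}\,.
\end{equation}
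The function $f(t)=T_k(t)f_0$ solves
\begin{equation}\label{duhamel}
f(t)=e^{t\I}f_0-i\int_0^te^{(t-t')\I}\big(k\cdot\theta\,f(t')\big)\dd t'\,.
\end{equation}
By Gronwall's lemma it is the only locally bounded $H^\sigma$-valued solution
of \eqref{duhamel}. Iterating \eqref{duhamel} expresses $T_k(t)$ as a power
series in $k$, so $T_k(t)$ is continuous in $k$ and does not depend on
$\sigma$. If $f_0$ is smooth, then $f$ is a smooth solution of \eqref{mode},
and
\begin{equation}\label{energy}
\ddt\|f\|^2=-2\,\E(f)\,,\qquad\text{where}\quad
\E(f)=\sum_\ell\lambda_\ell\|\Pi_\ell f\|^2\,.
\end{equation}
In particular $T_k(t)$ is a contraction on $L^2(\Sp)$.

\section{Technical Lemmas: Decay of a Fourier Mode}

The dissipation $\E(f)$ is large on high harmonics only. In this section we
recover the low harmonics from a commutator with the transport term.

\subsection{The compensating operator}

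\begin{Lemma}\label{comp}
Let $e\in\Sp$, let $V$ be multiplication by $e\cdot\theta$, and let $N\geq1$ be
an integer. There is a bounded self-adjoint operator $A$ on $L^2(\Sp)$ such
that, for all smooth $f$,
\begin{align}
\ip{i(VA-AV)f}{f}&\geq\tfrac12\|f\|^2-CN^{-2s}\E(f)\,,\label{comm}\\
\|Af\|+\E(Af)^{1/2}&\leq CN^{7d-2}\|f\|\,.\label{size}
\end{align}
\end{Lemma}

\begin{proof}
The projection $P=\sum_{\ell<N}\Pi_\ell$ has kernel $q(\theta\cdot\theta')$,
where $q$ is a real polynomial of degree less than $N$ with
$|q|\leq CN^{d-1}$ on $[-1,1]$. By Markov's inequality, $|q'|\leq CN^{d+1}$.
For $0<\eta\leq1$, let $A$ be the integral operator with kernel
\[
A(\theta,\theta')=\frac{q(\theta\cdot\theta')}{\eta+i\omega}\,,\qquad
\omega=e\cdot(\theta-\theta')\,.
\]
This kernel is smooth and Hermitian. The operator $i(VA-AV)$ has kernel
$i\omega A(\theta,\theta')$, and therefore
\begin{equation}\label{identity}
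i(VA-AV)=P-\eta A\,.
\end{equation}

We next make $\eta A$ small. We have
$\eta/|\eta+i\omega|\leq(\eta/|\omega|)^{1/3}$. Also, by \eqref{slice} and
H\"older's inequality with exponents $\frac52$ and $\frac53$,
\[
\int_{\Sp}|\omega|^{-1/3}\dd\theta'\leq
C\int_{-1}^1|e\cdot\theta-z|^{-1/3}(1-z^2)^{-1/2}\dd z\leq C\,.
\]
Schur's test gives $\|\eta A\|_{0\to0}\leq CN^{d-1}\eta^{1/3}$. Choose
$\eta=cN^{-3(d-1)}$, with $c$ so small that this is at most $\frac12$. Lemma
\ref{eig} gives
\[
\ip{Pf}{f}=\|f\|^2-\sum_{\ell\geq N}\|\Pi_\ell f\|^2
\geq\|f\|^2-CN^{-2s}\E(f)\,,
\]
so \eqref{comm} follows from \eqref{identity}.

Finally,
\[
|A(\theta,\theta')|+|\nabla_\theta A(\theta,\theta')|
\leq C\big(N^{d+1}\eta^{-1}+N^{d-1}\eta^{-2}\big)\leq CN^{7d-2}\,.
\]
Since $\E(Af)\leq C\|\nabla_\theta Af\|^2$ by \eqref{upper} and \eqref{grad},
this proves \eqref{size}.
\end{proof}

\begin{rmk}
Equivalently, $\eta A=\eta\int_0^\infty e^{-\eta t}e^{-itV}Pe^{itV}\dd t$. The
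bound $\|\eta A\|_{0\to0}\leq\frac12$ says that, under free transport, no state
stays in the low harmonics for most of a time interval of length $1/\eta$.
\end{rmk}

\subsection{The decay rate}

\begin{Proposition}\label{decay}
Let $\gamma=\frac{2s}{7d}$ and $\Lambda(k)=\min\{|k|^2,|k|^\gamma\}$. Then
\[
\|T_k(t)\|_{0\to0}\leq2\,e^{-ct\Lambda(k)}\qquad
\text{for all }t\geq0\,,\ k\in\R^d\,.
\]
\end{Proposition}

\begin{proof}
We may assume that $r=|k|>0$, and by density that $f(t)=T_k(t)f_0$ is smooth.
Choose
\[
N=1\,,\ \ \mu=r^2\quad\text{if }r\leq1\,;\qquad
N=\lfloor r^{1/(7d)}\rfloor\,,\ \ \mu=N^{2s}\quad\text{if }r>1\,.
\]
Let $A$ be given by Lemma \ref{comp} with $e=k/r$, and let $B=CN^{7d-2}$ be
the constant in \eqref{size}. In both cases
\begin{equation}\label{choice}
\mu\geq\tfrac14\Lambda(k)\,,\qquad\mu N^{-2s}\leq1\,,\qquad
\frac{\mu B}{r}\leq C\,,\qquad\frac{\mu B^2}{r^2}\leq C\,.
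\end{equation}
This is clear for $r\leq1$. For $r>1$ it follows from
$N^{7d}\leq r\leq(2N)^{7d}$ and $1\leq\mu\leq N^2$.

We have $\partial_tf=\I f-irVf$, and
$|\ip{\I f}{Af}|\leq\E(f)^{1/2}\E(Af)^{1/2}$ by the Cauchy--Schwarz
inequality. Thus Lemma \ref{comp} and Young's inequality give
\begin{align*}
\ddt\ip{Af}{f}&=r\,\ip{i(VA-AV)f}{f}+2\operatorname{Re}\ip{\I f}{Af}\\
&\geq\frac r2\|f\|^2-CrN^{-2s}\E(f)-2B\,\|f\|\,\E(f)^{1/2}\\
&\geq\frac r4\|f\|^2-\Big(CrN^{-2s}+\frac{4B^2}{r}\Big)\E(f)\,.
\end{align*}
For $\delta>0$, define
\[
\Phi=\|f\|^2-\frac{\delta\mu}{r}\,\ip{Af}{f}\,.
\]
By \eqref{energy}, \eqref{size} and \eqref{choice},
\[
\big|\Phi-\|f\|^2\big|\leq C\delta\|f\|^2\,,\qquad
\ddt\Phi\leq-\frac{\delta\mu}{4}\|f\|^2-(2-C\delta)\,\E(f)\,.
\]
Fix $\delta$ with $C\delta\leq\frac12$. Then
$\frac12\|f\|^2\leq\Phi\leq\frac32\|f\|^2$ and
$\ddt\Phi\leq-\frac{\delta\mu}{6}\Phi$. Hence
$\|f(t)\|^2\leq3e^{-\delta\mu t/6}\|f_0\|^2$.
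\end{proof}

\section{A Priori Estimates: Gain of Regularity}

In this section we turn Proposition \ref{decay} into bounds on all
derivatives, first for one mode and then for the full equation.

\subsection{Regularity of one mode}

\begin{Proposition}\label{master}
For all integers $j,n\geq0$ there is $M=M(s,j,n)$ such that, for $t>0$ and
$k\in\R^d$,
\[
\|\partial_t^jT_k(t)\|_{-n\to n}\leq C\,W(t,k)\,,\qquad
W(t,k):=\big(1+|k|+t^{-1}\big)^Me^{-ct\Lambda(k)}\,.
\]
\end{Proposition}

\begin{proof}
Lemma \ref{eig} gives, for $0<\tau\leq1$,
\[
\|e^{\tau\I}\|_{\sigma\to\sigma+s}
=\sup_\ell\,(1+\ell)^se^{-\tau\lambda_\ell}\leq C\tau^{-1/2}\,.
\]
If $\tau\leq(1+|k|)^{-1}$, then \eqref{growth} and \eqref{duhamel} imply
\[
\|T_k(\tau)\|_{\sigma\to\sigma+s}
\leq C\tau^{-1/2}+C|k|\tau^{1/2}\leq C\tau^{-1/2}\,.
\]
Take an integer $J\geq\max\{1,n/s\}$. Since $T_k(\tau)=T_k(\tau/J)^J$, we get
\[
\|T_k(\tau)\|_{-n\to0}+\|T_k(\tau)\|_{0\to n}\leq C\tau^{-J/2}\,.
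\]
Now let $\tau=\frac14(1+|k|+t^{-1})^{-1}$, so that $t-2\tau\geq t/2$, and write
\[
T_k(t)=T_k(\tau)\,T_k(t-2\tau)\,T_k(\tau)\,.
\]
Proposition \ref{decay}, applied to the middle factor, proves the case $j=0$.
The general case follows, because
$\partial_t^jT_k(t)=(\I-ik\cdot\theta)^jT_k(t)$ and
$\|\I-ik\cdot\theta\|_{\sigma+2\to\sigma}\leq C(1+|k|)$.
\end{proof}

\subsection{Regularity for $L^1$ data}

\begin{Corollary}\label{reg}
Let $u_0\in L^1_{x,\theta}$, of any sign, and $m=\|u_0\|_{L^1_{x,\theta}}$.
Then
\begin{equation}\label{formula}
u(t,x,\cdot)=(2\pi)^{-d}\int_{\R^d}e^{ik\cdot x}\,T_k(t)\hat u_0(k,\cdot)\dd k\,,
\qquad t>0\,,
\end{equation}
is smooth, satisfies $\partial_tu+\theta\cdot\nabla_xu=\I u$, and obeys
\eqref{smooth}.
\end{Corollary}

\begin{proof}
We may assume $n\geq d$. For every $k$ we have
$\|\hat u_0(k)\|_{H^{-n}}\leq C\|\hat u_0(k)\|_{L^1(\Sp)}\leq Cm$. By
Proposition \ref{master}, we can therefore differentiate \eqref{formula} under
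the integral as often as we like, with values in any $H^n$. So $u$ is smooth,
and it solves the equation by \eqref{mode}. Plancherel's theorem for $p=2$, and
the triangle inequality for $p=\infty$, give
\begin{equation}\label{weight}
\|\partial_t^j\partial_x^\alpha u(t)\|_{L^p(\R^d;H^n)}
\leq Cm\,\big\|\,|k|^{|\alpha|}\,W(t,k)\big\|_{L^{p'}(\R^d_k)}\,,
\qquad\tfrac1p+\tfrac1{p'}=1\,.
\end{equation}
For $t\leq1$, use $\Lambda(k)\geq|k|^\gamma-1$ and substitute
$k=t^{-1/\gamma}\xi$. This bounds the last norm by $Ct^{-a}$, with
$a=(M+|\alpha|+d)/\gamma$. For $t\geq1$, use $W(t,k)\leq W(1,k)$.
\end{proof}

\section{Stability, Existence and Uniqueness}

In this section we approximate $b_s$ by integrable kernels. One approximation
gives item (1) of Theorem \ref{main}. Another gives the positivity and the
$L^1$ bound that are still missing from item (2).

By Plancherel's theorem and dominated convergence, the formula
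$\widehat{S(t)u_0}(k)=T_k(t)\hat u_0(k)$ defines a strongly continuous
contraction semigroup $S(t)$ on $L^2_{x,\theta}$. For
$u_0\in L^1_{x,\theta}\cap L^2_{x,\theta}$ it agrees with \eqref{formula}.

If $\beta$ is integrable, then $\I_\beta=K-\nu$ is bounded. Here $K$ has kernel
$\beta(\theta\cdot\theta')$ and $\nu=\int\beta(\theta\cdot\theta')\dd\theta'$.
Let $U(t)u_0=u_0(x-t\theta,\theta)$. The RTE with kernel $\beta$ is solved by
the usual collision series
\begin{equation}\label{series}
S^\beta(t)=e^{-\nu t}\sum_{j\geq0}\;\int_{0<t_1<\dots<t_j<t}
U(t-t_j)K\cdots KU(t_2-t_1)KU(t_1)\dd t_1\cdots\mathrm{d}t_j\,.
\end{equation}
On the Fourier side, $S^\beta(t)$ acts as $e^{t(\I_\beta-ik\cdot\theta)}$.

\begin{Proposition}\label{stab}
(Stability) Let $\beta_n$ be integrable kernels with $[\beta_n-b_s]\to0$, whose
negative parts satisfy $\|\beta_n^-\|_1\leq L$. Then
$S^{\beta_n}(\cdot)u_0\to S(\cdot)u_0$ in $C([0,T];L^2_{x,\theta})$ for every
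$u_0\in L^2_{x,\theta}$.
\end{Proposition}

\begin{proof}
Since $\lambda_\ell(\beta_n)\geq-2L$, the operators
$e^{t(\I_{\beta_n}-ik\cdot\theta)}$ and $S^{\beta_n}(t)$ have $L^2$ norm at most
$e^{2Lt}$. By density, it is then enough to treat
$\hat u_0=\varphi(k)Y(\theta)$, with $\varphi$ bounded and compactly supported
and $Y$ a spherical harmonic. The difference $w$ of the two Fourier transforms
satisfies
\[
\partial_tw=(\I_{\beta_n}-ik\cdot\theta)w
+\I_{\beta_n-b_s}\,T_k(t)\hat u_0(k)\,,\qquad w(0)=0\,.
\]
By \eqref{upper} and \eqref{growth}, for $t\leq T$,
\[
\|w(t,k)\|\leq[\beta_n-b_s]\;T\,e^{(2L+C|k|)T}\,|\varphi(k)|\,\|Y\|_{H^2}\,.
\]
The right side tends to zero in $L^2(\R^d_k)$.
\end{proof}

\begin{Theorem}\label{wp}
(Existence and uniqueness) Let $0\leq u_0\in L^1_{x,\theta}$. The function $u$
in \eqref{formula}, completed by $u(0)=u_0$, is the only solution of
\eqref{rte} on $[0,T)$. It conserves mass. If $u_0$ vanishes for $|x|>R$, then
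$u(t)$ vanishes for $|x|>R+t$.
\end{Theorem}

\begin{proof}
\emph{Existence.} Suppose first that also $u_0\in L^2_{x,\theta}$. The kernels
$\beta_n=\min\{b_s,n\}$ are nonnegative, and $[\beta_n-b_s]\to0$ by dominated
convergence. For these kernels the $j$-th term of \eqref{series}, applied to
$u_0$, is nonnegative, has mass $me^{-\nu t}(\nu t)^j/j!$, and has the stated
support property. By Proposition \ref{stab} and Fatou's lemma, $S(t)u_0$ is
nonnegative, has the support property, and satisfies
\begin{equation}\label{l1}
\|S(t)u_0\|_{L^1_{x,\theta}}\leq\|u_0\|_{L^1_{x,\theta}}\,.
\end{equation}
Splitting into positive and negative parts extends \eqref{l1} to data of either
sign in $L^1_{x,\theta}\cap L^2_{x,\theta}$.

For general $u_0$, let $u^n(t)=S(t)\min\{u_0,n\}$. These functions are
continuous in time with values in $L^2_{x,\theta}\subset L^1_{loc}$. By
\eqref{l1} they converge in $L^1_{x,\theta}$, uniformly for $t\geq0$. By
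Corollary \ref{reg}, applied to $u_0-\min\{u_0,n\}$, their limit is $u$. Hence
$u$ is nonnegative, bounded in $L^1_{x,\theta}$, continuous in $L^1_{loc}$ up
to $t=0$, and has the support property. The other requirements on a solution
follow from Corollary \ref{reg}.

\emph{Uniqueness.} Let $v$ be any solution. By continuity in $L^1_{loc}$, the
bound on $\|v(t)\|_{L^1_{x,\theta}}$ holds for every $t$. Test the equation
with $\chi(x)Y(\theta)$, where $\chi\in C_c^\infty(\R^d)$ and $Y$ is a real
spherical harmonic of degree $\ell$. Integrating over $(t_0,t)$ and letting
$t_0\to0$, we get
\begin{equation}\label{weak}
\iint v(t)\,\chi Y=\iint u_0\,\chi Y
+\int_0^t\!\!\iint v\,\big(\theta\cdot\nabla\chi-\lambda_\ell\chi\big)Y\,.
\end{equation}
Take $\chi(x)=e^{-ik\cdot x}\chi_0(\epsilon x)$ with $\chi_0\in C_c^\infty$ and
$\chi_0(0)=1$, and let $\epsilon\to0$. By dominated convergence,
$f(t)=\hat v(t,k,\cdot)$ satisfies
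\[
\ip{f(t)}{Y}=\ip{\hat u_0(k)}{Y}
-\int_0^t\Big(\lambda_\ell\ip{f}{Y}+i\ip{k\cdot\theta\,f}{Y}\Big)\dd t'\,.
\]
Solving this scalar equation for $\ip{f}{Y}$, for each $Y$, gives
\eqref{duhamel}. Since $f$ is bounded in $L^1(\Sp)\subset H^{-d}$, it follows
that $\hat v(t,k)=T_k(t)\hat u_0(k)$ for all $t$ and $k$. Thus $v=u$. The
choice $k=0$, $Y=1$ in the last display is the conservation of mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, items (1) and (2)]
Item (2) is Theorem \ref{wp} together with Corollary \ref{reg}. For item (1),
note that $1+g^2-2gz\geq1-z$ when $g\geq\frac12$. So $b_s^g-h$ is nonnegative,
bounded by $C(b_s-h)$, and converges pointwise to $b_s-h$. Dominated
convergence gives $[b_s^g-b_s]\to0$, and Proposition \ref{stab} applies with
$L=\|h\|_1$.
\end{proof}

\begin{rmk}
Proposition \ref{stab} shows that $u^g\to S(\cdot)u_0$ for every
$u_0\in L^2_{x,\theta}$, integrable or not. Moreover $S(t)$ is a contraction
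that commutes with $\nabla_x$ and with its generator. So if $u_0$,
$\nabla_xu_0$ and $\I u_0$ are in $L^2_{x,\theta}$, then $u$, $\nabla_xu$,
$\partial_tu$ and $\I u$ are bounded in $L^2_{x,\theta}$ uniformly for
$t\geq0$, as in \cite[Proposition 5.2]{AS}.
\end{rmk}

\section{Decay in Time}

In this section we evaluate \eqref{weight} for large $t$, and then check that
the resulting rate cannot be improved.

\begin{Proposition}\label{large}
For $t\geq1$ and $p\in\{2,\infty\}$, the solution satisfies
\[
\|\partial_t^j\partial_x^\alpha u(t)\|_{L^p(\R^d;H^n)}
\leq Cm\,t^{-\frac d{2p'}-\frac{|\alpha|}2}\,.
\]
\end{Proposition}

\begin{proof}
For $|k|\leq1$ we have $W(t,k)\leq Ce^{-ct|k|^2}$, so this region contributes
at most $Ct^{-\frac d{2p'}-\frac{|\alpha|}2}$ to the norm in \eqref{weight}.
For $|k|\geq1$ we have $t\Lambda(k)\geq\frac12(t+|k|^\gamma)$, so this region
contributes at most $Ce^{-ct/2}$.
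\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, item (3)]
Take $p=\infty$, $j=0$, $\alpha=0$ and $n=d$, and recall that
$H^d\subset L^\infty(\Sp)$. Use Proposition \ref{large} for $t\geq1$ and
\eqref{smooth} for $t\leq1$. The exponent $a$ found in Corollary \ref{reg} is
at least $d$.
\end{proof}

\begin{Proposition}\label{sharp}
If $u_0\geq0$ has mass $1$ and vanishes for $|x|>1$, then
$\|u(t)\|_{L^\infty}\geq c\,t^{-d/2}$ for $t\geq1$. Moreover, there are no
constants $a$ and $C$ such that $\|u(t)\|_{L^\infty}\leq Ct^{-a}$ for all $t>0$
and all data of mass $1$.
\end{Proposition}

\begin{proof}
Since $u(t)$ has compact support, \eqref{weak} holds for polynomial $\chi$.
Take $(\chi,Y)=(|x|^2,1)$, and then $(\chi,Y)=(x_i,\theta_i)$ summed over $i$.
This gives
\[
\ddt\iint|x|^2u=2\iint x\cdot\theta\,u\,,\qquad
\ddt\iint x\cdot\theta\,u=1-\lambda_1\iint x\cdot\theta\,u\,.
\]
Hence $\iint x\cdot\theta\,u\leq1+1/\lambda_1$, and $\iint|x|^2u\leq Ct$ for
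$t\geq1$. At least half of the mass therefore lies in $\{|x|^2\leq2Ct\}$. This
proves the lower bound, and it forces $a\leq d/2$.

On the other hand, given $t\leq1$, choose a datum of mass $1$ supported in
$\{|x|\leq t\}$. Then $u(t)$ is supported in $\{|x|\leq2t\}$, so
$\|u(t)\|_{L^\infty}\geq ct^{-d}$. Letting $t\to0$ forces $a\geq d$.
\end{proof}

\appendix
\section{Classical Facts}

\subsection{Spherical harmonics}
See \cite[Chapters 2 and 3]{AH}. The space $L^2(\Sp)$ is the orthogonal sum of
the spaces of spherical harmonics of degree $\ell\geq0$, which have dimension
$n_\ell\leq C(1+\ell)^{d-2}$. Constants have degree $0$, and the coordinates
$\theta_i$ have degree $1$. The projection $\Pi_\ell$ has kernel
$n_\ell|\Sp|^{-1}G_\ell(\theta\cdot\theta')$, where $G_\ell$ is a real
polynomial of degree $\ell$ with
\[
\max_{[-1,1]}|G_\ell|=G_\ell(1)=1\,,\qquad
G_\ell'(1)=\frac{\ell(\ell+d-2)}{d-1}\,.
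\]
For integrable $\beta$ and a harmonic $Y$ of degree $\ell$, the Funk--Hecke
formula is
\[
\int_{\Sp}\beta(\theta\cdot\theta')Y(\theta')\dd\theta'
=Y(\theta)\int_{\Sp}\beta(\theta\cdot\theta')G_\ell(\theta\cdot\theta')\dd\theta'\,.
\]
We also use
\begin{gather}
\int_{\Sp}F(e\cdot\theta')\dd\theta'
=|\mathbb S^{d-2}|\int_{-1}^1F(z)(1-z^2)^{\frac{d-3}2}\dd z\,,
\qquad e\in\Sp\,,\label{slice}\\
\|\nabla_\theta f\|^2=\sum_\ell\ell(\ell+d-2)\|\Pi_\ell f\|^2\,.\label{grad}
\end{gather}

\subsection{Markov's inequality}
A real polynomial $q$ of degree at most $n$ satisfies
$\max_{[-1,1]}|q'|\leq n^2\max_{[-1,1]}|q|$. See \cite[Section 5.1]{BE}.

\subsection{Sobolev spaces}
See \cite[Chapter 4]{Ta}. Multiplication by a smooth function is bounded on
each $H^\sigma$. If $\sigma>j+\frac{d-1}2$, then $H^\sigma\subset C^j(\Sp)$. By
duality, $L^1(\Sp)\subset H^{-d}$. These embeddings are continuous.

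\subsection{Bounded perturbations}
Let $X$ generate a strongly continuous contraction semigroup on a Banach space,
and let $Z$ be bounded. Then $X+Z$ generates a strongly continuous semigroup of
norm at most $e^{t\|Z\|}$. This semigroup satisfies Duhamel's formula and is
the sum of the series obtained by iterating it. See \cite[Section III.1]{EN}.

\end{document}
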